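\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gi}{\mathcal{C}^{<\infty}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\ndeg}{\operatorname{ndeg}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand\epsilon{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\renewcommand\preceq{\preccurlyeq}
\renewcommand\succeq{\succcurlyeq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
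\numberwithin{equation}{section}

\begin{document}

\title{Maximal Hardy Fields Closed under Composition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a maximal Hardy field can be closed under composition only if its bounded germs are holomorphic on large complex domains, up to errors smaller than any $\exp(-x^N)$. Such a field also has an Abel function for each of its germs $g>x$, and it never consists of analytic germs only. We obtain a Hardy field closed under composition that lies in no maximal Hardy field closed under translations, and a linear delay equation for which the intermediate value theorem for Hardy fields fails.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\noindent
Germs in Hardy fields, transseries, and surreal numbers are three descriptions of regular growth, and \cite{ICM} lays out a program for identifying them. On the formal side, van den Dries, van der Hoeven and Kaplan~\cite{DHK} constructed the field $\LL$ of logarithmic hyperseries with its derivation and composition. They closed by pointing to its link with Hardy fields as largely unexplored. The formal theory has since been extended to hyperserial fields~\cite{BHK} and to the surreal numbers~\cite{BH}. On the side of germs, Aschenbrenner, van den Dries and van der Hoeven proved that every maximal Hardy field is elementarily equivalent to the field $\T$ of transseries~\cite{Th}, and that under the continuum hypothesis it is isomorphic to the field of surreal numbers of countable length~\cite{Gaps}. Moreover, $\T$ itself is isomorphic to a Hardy field~\cite{AD}.

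These results on germs concern ordered differential fields and disregard composition. To complete the picture one would want a maximal Hardy field that is closed under composition. To our knowledge the question whether there is one goes back to Boshernitzan's work on orders of infinity~\cite{B82}. Hardy fields closed under composition are supplied by o-minimal structures, and Padgett~\cite{P} has a transexponential example. It is natural to try to enlarge such a field step by step, with the real-variable methods of \cite{Th,Gaps}, which work over any Hardy field and impose no regularity beyond differentiability.

\bigskip\noindent
We show that these methods cannot succeed in such generality. Maximality together with closure under translations already forces a complex-analytic regularity on the germs, of the kind that \'Ecalle~\cite{E} builds into his analyzable functions. We do \emph{not} decide whether a maximal Hardy field closed under composition exists. The three theorems below say what any such field must look like; Corollary~\ref{omin} gives counterexamples that do not depend on the answer.

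Throughout, $j,k,m,n$ range over $\N=\{0,1,2,\dots\}$. We let $\Gi$ be the differential ring of germs at $+\infty$ of real functions that are, for each $n$, eventually of class $C^n$. A \emph{Hardy field} is a differential subfield of $\Gi$, and \emph{maximal} means maximal under inclusion. The germ of the identity is $x$. We write $f\preceq g$ for $f=O(g)$, $f\prec g$ for $f=o(g)$, $f\asymp g$ for $f\preceq g\preceq f$, and $f^\dagger:=f'/f$. A germ $f$ is \emph{tempered} if $f\preceq x^n$ for some $n$, and \emph{moderate} if $f\preceq\exp(x^\alpha)$ for some $\alpha\in(0,1)$.

\subsection*{Translations}
A Hardy field $H$ is \emph{closed under translations} if $f(x+r)\in H$ for all $f\in H$ and $r\in\R$. An entire function $G$ has \emph{exponential type} if $|G(z)|\le C\ex^{C|z|}$ for some real $C$. Our main result is:

\begin{theorem}\label{main}
Let $H$ be a maximal Hardy field closed under translations, let $h\in H$ be moderate, and let $0<\beta<1$. Then there is an entire function $G$ of exponential type such that
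\[ h-G\ \preceq\ \exp(-x^\beta). \]
\end{theorem}

\noindent
The growth condition on $G$ is the point, since every continuous germ can be approximated at any rate by some entire function. The theorem is false for $\beta>1$: for $h=1/x$ the function $zG(z)-1$ would have exponential type and decay faster than any exponential on the positive axis, and so would vanish identically.

\subsection*{Composition}
A Hardy field $H$ is \emph{closed under composition} if $f\circ g\in H$ for all $f\in H$ and $g\in H^{>\R}$. Then Theorem~\ref{main} can be applied in every coordinate $x^\gamma$, and we get approximations on domains that are almost sectors.

\begin{theorem}\label{wide}
Let $H$ be a maximal Hardy field closed under composition, let $h\in H$ be bounded, and let $0<\eta<1$ and $N\ge1$. Then there is a bounded holomorphic function $f$ on $\{z\in\C:\ \Re z>1,\ |\Im z|<(\Re z)^{1-\eta}\}$ with $h-f\preceq\exp(-x^N)$.
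\end{theorem}

\noindent
Maximality also forces the functional equations that govern hyperseries to be solvable, and this prevents the field from being analytic.

\begin{theorem}\label{abel}
Let $H$ be a maximal Hardy field.
\begin{enumerate}
\item[(i)] If $H$ is closed under composition, then $H^{>\R}$ is a group, and for each $g>x$ in $H$ there is $A\in H^{>\R}$ with $A\circ g=A+1$.
\item[(ii)] If $f(x+1)\in H$ for all $f\in H$, then some germ in $H$ is not real analytic.
\end{enumerate}
\end{theorem}

\noindent
In case (i) the group $H^{>\R}$ thus has exactly three conjugacy classes, as Bagayoko~\cite{Bag} showed for certain fields of hyperseries. Starting with $\ell_1=\log x$, we also obtain germs $\ell_{\omega^n}\in H$ with $\ell_{\omega^{n+1}}\circ\ell_{\omega^n}=\ell_{\omega^{n+1}}-1$, as in $\LL$.

\subsection*{Consequences}
For reals $a,b,c>0$ we consider the delay operator
\begin{equation}\label{L}
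Ly\ :=\ 2y^{(4)}-y^{(4)}(x-a)-y^{(4)}(x-b)-cy .
\end{equation}
By \cite[Theorem~A]{Th}, a differential polynomial that changes sign between two elements of a Hardy field has a zero between them in a Hardy field extension. This does not survive the addition of translations.

\begin{cor}\label{omin}
There is an o-minimal expansion of the real field whose Hardy field~$K$, which is closed under composition, has the following properties:
\begin{enumerate}
\item[(i)] $K$ is contained in no maximal Hardy field closed under translations;
\item[(ii)] for some $L$ as in \eqref{L} and $f,y_1,y_2\in K$ the germs $Ly_1-f$ and $Ly_2-f$ have opposite signs, but no Hardy field extension of $K$ contains a $y$ between $y_1$ and $y_2$ with $Ly=f$.
\end{enumerate}
\end{cor}

\noindent
The same rigidity holds for every way of summing transseries that respects translations, whether or not its image is maximal.

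\begin{cor}\label{summ}
Let $\iota\colon\T\to\Gi$ be an embedding of differential rings that is the identity on $\R(x)$ and commutes with all translations. Then the conclusion of Theorem~\ref{main} holds for the Hardy field $H=\iota(\T)$.
\end{cor}

\noindent
Finally, Boshernitzan~\cite{B87} found that different maximal Hardy fields may contain different solutions of an equation $y''+y=f$ with $f$ not tempered. Composition removes this freedom in cases like the following.

\begin{cor}\label{unique}
All maximal Hardy fields closed under composition contain the same solution of $y''+y=\exp\sqrt{x}$.
\end{cor}

\subsection*{The method}
If $h$ violates Theorem~\ref{main}, then an associated Laplace transform is large at points very close to the imaginary axis. In Section~\ref{sparse} we choose $a,b,c$ so that the symbol of $L$ vanishes at a sequence of such points and has no other zeros in a strip to the right of that axis. A second Diophantine choice yields a germ $f\in H$ whose Laplace transform is bounded on this sequence but does not tend to $0$ there. In Section~\ref{solving} we show that boundedness, by maximality, makes $Ly=f$ solvable in $H$ up to a tempered error, whereas such a solution makes the transform tend to $0$. Section~\ref{approx} draws the conclusions. Theorem~\ref{abel} is proved in Section~\ref{secabel} and the corollaries in Section~\ref{final}.

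\section{Preliminaries}\label{prelim}

\subsection*{Hardy fields}
Every Hardy field extends to a maximal one. A maximal Hardy field contains $\R(x)$, is real closed, and is closed under $\exp$, $\log$ and integration. We use freely that germs in a Hardy field are eventually monotone, and that $f\preceq g\not\asymp1$ implies $f'\preceq g'$. In particular, if $\fn\succeq x$ and $m\ge1$, then
\begin{equation}\label{pow}
f\preceq\fn^m\ \Longrightarrow\ f'\preceq\fn^{m+1},
\end{equation}
because $(1/\fn)'\prec1$.

Let $f\preceq\exp(x^\alpha)$ lie in a Hardy field, with $0<\alpha<1$. Then all its derivatives are $\preceq\exp(x^\alpha)$. If $f$ is tempered, then $f^{(k)}\preceq x^{-2}$ for large $k$. If $f$ is not tempered, then neither are its derivatives, $\log|f|$ is eventually increasing and concave, and
\begin{equation}\label{mod}
x^{-1}\prec f^\dagger\preceq x^{\alpha-1},\qquad f\succ f'\succ f''\succ\cdots .
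\end{equation}

\subsection*{Laplace transforms}
We write complex numbers as $\lambda=\delta+i\xi$ with $\delta,\xi$ real. Let $\cS$ be the space of $C^\infty$-functions $f\colon\R\to\R$ that vanish on $(-\infty,0]$ and for which there is $\alpha\in(0,1)$ with $f^{(k)}\preceq\exp(x^\alpha)$ for all $k$. For $f\in\cS$ the transform $\widehat f(\lambda):=\int_0^\infty f(t)\ex^{-\lambda t}\,dt$ is holomorphic for $\delta>0$. The transforms of $f'$ and of $f(x-a)$, for $a\ge0$, are $\lambda\widehat f$ and $\ex^{-a\lambda}\widehat f$. Thus
\begin{equation}\label{lap}
|\lambda^k\widehat f(\lambda)|\ \le\ \int_0^\infty|f^{(k)}(t)|\ex^{-\delta t}\,dt .
\end{equation}
A \emph{smoothing} of $h\in\Gi$ is an $\widetilde h\in\cS$ with $(h-\widetilde h)^{(k)}\preceq\ex^{-x}$ for all $k$.

\begin{lemma}
Every moderate element $h$ of a Hardy field has a smoothing.
\end{lemma}
\begin{proof}
Take $n_0\ge2$ and $k(n)\to\infty$ such that $h$ is of class $C^{k(n)}$ on $(n-2,\infty)$ for $n\ge n_0$. Take smooth $\chi_n$ supported in $(n-1,n+1)$ with $\sum_{n\ge n_0}\chi_n=1$ near $+\infty$. Mollify $\chi_nh$ to a smooth $h_n$, supported in $(n-2,n+2)$ and within $\ex^{-n}$ of $\chi_nh$ in the $C^{k(n)}$-norm. Then $\sum_{n\ge n_0}h_n$ is a smoothing of $h$.
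\end{proof}

\subsection*{Two facts from complex analysis}
The first is the Phragm\'en--Lindel\"of theorem for two quadrants, followed by Cauchy's estimate. The second is the two-constants theorem for a half disc.
\begin{enumerate}
\item[(PL)] Let $G$ be continuous for $\Re z\ge0$, holomorphic for $\Re z>0$, and bounded on $[0,\infty)$, with $|G(z)|\le C\ex^{C|z|}$. Then $|G(z)|\le C'\ex^{C|\Im z|}$ for some $C'$, and $G'$ is bounded on $[1,\infty)$.
\item[(TC)] There is an absolute constant $c_0>0$ with the following property. Let $G$ be holomorphic on a closed disc with real center, and $A,B\ge0$. If $|G|\le\ex^B$ on the disc and $|G|\le\ex^{-A}$ on its real diameter, then $|G|\le\ex^{B-c_0A}$ on the concentric disc of half the radius.
\end{enumerate}

\subsection*{A consequence of maximality}
Let $H$ be a maximal Hardy field. By the main result of \cite{Th}, $H$ is $\omega$-free and newtonian, so by \cite[14.0.2]{ADH} it has no proper immediate differentially algebraic asymptotic extension. Let $\ell$ be a pseudolimit of a divergent pc-sequence in $H$, in an immediate extension of $H$, and let $Q\in H\{Y\}$ be a nonzero differential polynomial. By \cite[11.4.8]{ADH}, $Q$ does not vanish at $(H,\ell)$: there are $a,\fv\in H$ with $\ell-a\prec\fv$ and $\ndeg_{\prec\fv}Q_{+a}=0$. For $\fm\in H$ with $\fm\asymp\ell-a$ this gives $\ndeg Q_{+a,\times\fm}=0$.

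Explicitly, $Q(a)\ne0$, and there is an active $\phi\in H$ such that, with $D:=\phi^{-1}\frac{d}{dx}$,
\begin{equation}\label{newton}
Q(a+\fm Y)\ =\ Q(a)\cdot\big(1+R(Y,DY,\dots,D^rY)\big)
\end{equation}
for some $r$ and some polynomial $R$ over $H$ with all coefficients $\prec1$. About active elements we only need that $\phi\succ x^{-2}$ and that $D$ maps bounded elements of $H$ to bounded elements.

The next lemma is a variant of the criteria for pseudolimits in \cite[Section~3]{Gaps} and \cite{AD}. For nonzero $\epsilon\in H$ we put $\fn_\epsilon:=x+|\epsilon^\dagger|$.

\begin{lemma}\label{gap}
Let $H$ be a maximal Hardy field, $u\in\Gi$, and $\emptyset\ne E\subseteq H^\times$. Suppose that for all $\epsilon\in E$ and all $k$ there is $z\in H$ with
\[ (u-z)^{(j)}\ \preceq\ \epsilon\,\fn_\epsilon^{-k}\qquad(j=0,\dots,k). \]
Then there is $z_*\in H$ such that $u-z_*\preceq\epsilon$ for all $\epsilon\in E$.
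\end{lemma}
\begin{proof}
Suppose not. Given $a\in H$, take $\epsilon\in E$ with $u-a\not\preceq\epsilon$ and $z\in H$ with $u-z\prec\epsilon$. Then $z-a\succ\epsilon$, so $u-a\sim z-a$ and $u-z\prec u-a$. Hence the germs $u-a$ with $a\in H$ are asymptotic to elements of $H^\times$, and there is no smallest one with respect to $\preceq$. Take a well-indexed sequence $(a_\rho)$ in $H$ for which $(u-a_\rho)$ is strictly decreasing and coinitial among them. It is a divergent pc-sequence. If $\ell$ is a pseudolimit, then for each $a\in H$ both $\ell-a$ and $u-a$ are asymptotic to $a_\rho-a$ for large $\rho$.

Let $Q\in H\{Y\}$ be nonzero, and take $a,\fm,\phi,r$ as in \eqref{newton}. Take $\epsilon\in E$ with $\epsilon\prec\fm$. For $z\in H$ and $j\le r$, the germ $D^j\big((u-z)/\epsilon\big)$ is a linear combination of the $(u-z)^{(m)}/\epsilon$ with $m\le j$. Its coefficients are polynomials in $\phi^{-1}$, $\epsilon^\dagger$ and their derivatives. They do not depend on $z$, and by \eqref{pow} they are $\preceq\fn_\epsilon^k$ for some $k\ge r$. With $z$ as in the hypothesis for this $k$, all $D^j\big((u-z)/\epsilon\big)$ with $j\le r$ are bounded. Now
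\[ w\ :=\ \frac{u-a}{\fm}\ =\ \frac{z-a}{\fm}+\frac{\epsilon}{\fm}\cdot\frac{u-z}{\epsilon}, \]
where $(z-a)/\fm$ and $\epsilon/\fm$ are bounded elements of $H$. So $w,Dw,\dots,D^rw$ are bounded, and \eqref{newton} gives $Q(u)\sim Q(a)$.

Thus $Q(u)$ is a unit of $\Gi$ for every nonzero $Q$. Then $u$ generates a Hardy field properly containing $H$, a contradiction.
\end{proof}

\section{Delay Operators with Sparse Spectrum}\label{sparse}

\noindent
The operator $L$ in \eqref{L} maps $\cS$ into itself, and $\widehat{Lf}=P\widehat f$, where
\[ P(\lambda)\ :=\ \lambda^4\big(2-\ex^{-a\lambda}-\ex^{-b\lambda}\big)-c \]
is its \emph{symbol}. Let $\lambda_n=\delta_n+i\xi_n$ be a sequence, and let $\Lambda$ be the set of all $\lambda_n$ and their conjugates. We say that $P$ is \emph{sparse with zeros $(\lambda_n)$} if there are $\delta_*\in(0,1)$, $\kappa>0$ and $N\ge1$ such that for all $n$:
\begin{enumerate}
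\item[(S1)] $0<\delta_n<\min(\delta_*,\xi_n^{-5})$, $\ \delta_{n+1}\le\delta_n/4$, and $\xi_{n+1}\ge2\xi_n\ge2$;
\item[(S2)] $P(\lambda_n)=0$ and $|P'(\lambda_n)|\ge1$;
\item[(S3)] $|P(\lambda)|\ge\kappa\min\big(\delta^N,\dist(\lambda,\Lambda)\big)$ whenever $0<\delta\le\delta_*$.
\end{enumerate}
\emph{In this section $S$ is an unbounded open subset of $\{\lambda:\ \xi>1,\ 0<\delta<\xi^{-5}\}$.} Our goal is:

\begin{prop}\label{existsP}
Let $M\colon S\to\R^{>}$ be continuous. Then for some $a,b,c>0$ the symbol $P$ is sparse with zeros $\lambda_n\in S$ such that $M(\lambda_n)/\xi_{n+1}\to0$.
\end{prop}

\subsection*{Placing one zero}
We take $a=\theta b$ with $\theta=[1;k_1,k_2,\dots]$ an infinite continued fraction. Its convergents $p_m/q_m$ satisfy
\begin{equation}\label{cf}
\frac1{(k_{m+1}+2)q_m}\ <\ |q_m\theta-p_m|\ <\ \frac1{k_{m+1}q_m},
\end{equation}
and a reduced fraction $p/q$ with $|q\theta-p|<1/(2q)$ is a convergent~\cite{Kh}. Let $\theta_0=[1;1,1,\dots]$ be the golden ratio. Call $(\theta,b,c)$ \emph{admissible} if $k_m=1$ for all large $m$ and each of $|\theta-\theta_0|$, $|b-2\pi|$, $|c-1|$ is less than $1/100$.

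\begin{lemma}\label{step}
Let $(\theta,b,c)$ be admissible and $r>0$. There are $\lambda\in S$ and $m$, with $\xi$ and $m$ as large as we like, and an admissible $(\theta^*,b^*,c^*)$ within $r$ of $(\theta,b,c)$ such that, with $p/q$ the $m$th convergent of $\theta^*$:
\begin{enumerate}
\item[(i)] the partial quotients of $\theta^*$ are those of $\theta$, except for $k_m^*\le q_{m-1}^{1/2}$ and $k_{m+1}^*\le5q/2$;
\item[(ii)] the symbol of $(\theta^*,b^*,c^*)$ vanishes at $\lambda$, and both $|\theta^*b^*\xi-2\pi p|$ and $|b^*\xi-2\pi q|$ are at most $1/\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix an integer $A\ge2$, and let $\lambda\in S$; asymptotic notation refers to $\xi\to\infty$. Put $t:=b\xi/2\pi$ and take $m$ with $q_{m-1}\le t/A<q_m$. For large $\xi$ we have $k_m=1$, so $q_m\le2q_{m-1}$. Set $k_m^*:=\lfloor t/q_{m-1}\rfloor\le2A$. Then $q=k_m^*q_{m-1}+q_{m-2}$ satisfies $|q-t|\le t/A$. Set
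\[ k_{m+1}^*\ :=\ \lfloor\nu q\rfloor,\qquad \nu\ :=\ \frac{(2\pi)^3}{(1+\theta)b^2\sqrt c}\ <\ \frac52 . \]
This defines $\theta^*$, and (i) holds for large $\xi$. We have $\theta^*\to\theta$, and by \eqref{cf} the number $d:=q\theta^*-p$ satisfies $|d|\sim1/(\nu q^2)$.

For a variable $b^*$ put $\sigma:=\theta^*b^*\xi-2\pi p$ and $\tau:=b^*\xi-2\pi q$, so that $\sigma-\theta^*\tau=2\pi d$. Let $b^*$ range over the interval on which $|\sigma+\tau|\le\xi^{-3}$. There
\[ \sigma\ =\ \frac{2\pi d}{1+\theta^*}+O(\xi^{-3}),\qquad \tau\ =\ -\sigma+O(\xi^{-3}), \]
and both are $O(\xi^{-2})$. Since $\delta<\xi^{-5}$, we get
\[ \lambda^4\big(2-\ex^{-\theta^*b^*\lambda}-\ex^{-b^*\lambda}\big)\ =\ i\xi^4(\sigma+\tau)+\xi^4\Big(\frac{2\pi d}{1+\theta^*}\Big)^2+O(\xi^{-1}). \]
The imaginary part changes sign on our interval. Choose $b^*$ so that it vanishes, and let $c^*$ be the resulting real number. Then (ii) holds for large $\xi$. Moreover, $b^*=bq/t+o(1)$, and $c^*=c(t/q)^4+o(1)$ by the choice of $\nu$. It remains to take $A$ large, and then $\xi$ large.
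\end{proof}

\subsection*{Placing infinitely many zeros}
We now iterate this, and check that no unwanted zeros appear in the limit.

\begin{proof}[Proof of Proposition~\ref{existsP}]
Start with $(\theta_0,2\pi,1)$ and apply Lemma~\ref{step} repeatedly, increasing the index $m$ by more than $2$ each time. The $n$th application gives a point $\lambda_n^*\in S$ with imaginary part $\xi_n^*$, and a pair $(p,q)$ with $q\ge4$, which we call the $n$th \emph{special pair}. Take a closed disc $D_n\subseteq S$ around $\lambda_n^*$, of radius at most $1/\xi_n^*$, with no zero of the current symbol on its boundary. We make all later changes of the parameters so small that their sum is less than $(\xi_n^*)^{-2}$ and, by Rouch\'e's theorem, the limit symbol $P$ has a zero $\lambda_n\in D_n$. Taking $\xi_{n+1}^*$ large enough in terms of $D_n$ secures the growth conditions in (S1) and $M(\lambda_n)/\xi_{n+1}\to0$.

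Let $(\theta,b,c)$ be the limit triple and $a=\theta b$. The special pairs give convergents of~$\theta$, and for the $n$th special pair $(p,q)$,
\begin{equation}\label{near}
a\xi_n-2\pi p\to0,\qquad b\xi_n-2\pi q\to0\qquad(n\to\infty).
\end{equation}
We claim that for all integers $p',q'$ with $q'\ge36$,
\begin{equation}\label{dio}
(p',q')\text{ is not special}\ \Longrightarrow\ |q'\theta-p'|\ \ge\ 2/q'^2 .
\end{equation}
Write $(p',q')=j(p,q)$ with $p,q$ coprime. If $(p,q)$ is special, then $j\ge2$, and \eqref{cf} gives $|q'\theta-p'|\ge j/(3q^2)\ge8/(3q'^2)$. Otherwise $p/q$ is either not a convergent, or a convergent whose next partial quotient is at most $q^{1/2}$. Then $|q\theta-p|\ge q^{-3/2}/3$, so $|q'\theta-p'|\ge q'^{-3/2}/3\ge2/q'^2$. This proves the claim.

Now let $0<\delta\le\delta_*$ and $\xi\ge R$, with $\delta_*$ small and $R$ large. Take integers $p',q'$ such that $\sigma:=a\xi-2\pi p'$ and $\tau:=b\xi-2\pi q'$ lie in $[-\pi,\pi]$. The number $1-\ex^{-a\delta}\cos\sigma$ is at least $\sigma^2/5$ if $\cos\sigma\ge0$, and at least $1$ otherwise; likewise for $b$ and $\tau$. Hence
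\[ \Re\big(2-\ex^{-a\lambda}-\ex^{-b\lambda}\big)\ \ge\ \min\big(1,(\sigma^2+\tau^2)/5\big). \]
As $c\le2$, it follows that $|P(\lambda)|\ge2$ whenever $\sigma^2+\tau^2\ge20\xi^{-4}$. This covers the case that $(p',q')$ is not special: from $\sigma-\theta\tau=2\pi(q'\theta-p')$, \eqref{dio} and $q'\le1.1\,\xi$ we then get
\[ \sigma^2+\tau^2\ \ge\ \frac{(\sigma-\theta\tau)^2}{1+\theta^2}\ \ge\ \frac{16\pi^2}{5q'^4}\ \ge\ 20\xi^{-4}. \]

In the remaining case $(p',q')$ is the $n$th special pair for some $n$, and $\sigma,\tau=O(\xi^{-2})$. By \eqref{near}, $\ex^{-a\mu}$ and $\ex^{-b\mu}$ are then close to $1$ for all $\mu$ on the segment from $\lambda$ to $\lambda_n$. So the derivative $a\ex^{-a\mu}+b\ex^{-b\mu}+4c\mu^{-5}$ of $P(\mu)/\mu^4$ has real part at least $1$ on that segment. This gives $|P(\lambda)|\ge|\lambda-\lambda_n|$, and also $|P'(\lambda_n)|\ge1$ for large $n$. The range $\xi\le-R$ follows by conjugation.

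Finally, $P$ has only finitely many zeros with $0\le\delta\le1$ and $|\xi|\le R$. Decrease $\delta_*$ so that none of them has $0<\delta\le\delta_*$, and so that $\delta_*$ differs from all $\delta_n$. Then $|P(\lambda)|\ge\kappa\delta^N$ for $0<\delta\le\delta_*$ and $|\xi|\le R$, with suitable $\kappa,N$. We discard the finitely many $\lambda_n$ with $\delta_n>\delta_*$, which have positive distance from the strip $0<\delta\le\delta_*$. With $\delta_*$ small enough, (S1)--(S3) hold.
\end{proof}

\subsection*{Adjusting the size at the zeros}
The next lemma will let us reduce large values of a Laplace transform to values of size $1$.

\begin{lemma}\label{filter}
Let $(\lambda_n)$ satisfy \textup{(S1)}, and let $F_n\in\C$ be such that $|F_n|\ge1$ and $\xi_nF_n/\xi_{n+1}\to0$. Then there are reals $s,t>0$ such that $(1+\ex^{-s\lambda_n}+\ex^{-t\lambda_n})F_n$ tends to a nonzero limit.
\end{lemma}
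\begin{proof}
Let $\zeta:=\ex^{2\pi i/3}$. The map $\Phi(\sigma,\tau):=1+\zeta\ex^{-i\sigma}+\overline\zeta\ex^{-i\tau}$ from $\R^2$ to $\C$ vanishes at the origin and is a local diffeomorphism there. By Brouwer's fixed point theorem there are a closed disc $B$ around the origin and $\rho>0$ such that each continuous map $B\to\C$ within $\rho$ of $\Phi$ takes every value of modulus at most $\rho$.

Take $n_0$ large and $(s_{n_0},t_{n_0}):=(2,2)$. Given $(s_{n-1},t_{n-1})\in[1,3]^2$, choose $s',t'$ within $2\pi/\xi_n$ of these numbers with $\ex^{-is'\xi_n}=\zeta$ and $\ex^{-it'\xi_n}=\overline\zeta$. The map
\[ (\sigma,\tau)\ \mapsto\ 1+\ex^{-(s'+\sigma/\xi_n)\lambda_n}+\ex^{-(t'+\tau/\xi_n)\lambda_n} \]
differs from $\Phi$ on $B$ by $O(\delta_n)$. So there is $(s_n,t_n)$ within $O(1/\xi_n)$ of $(s_{n-1},t_{n-1})$ such that $1+\ex^{-s_n\lambda_n}+\ex^{-t_n\lambda_n}=\rho/F_n$. As $n_0$ is large, these points stay in $[1,3]^2$. Their limit $(s,t)$ is within $O(1/\xi_{n+1})$ of $(s_n,t_n)$, so
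\[ 1+\ex^{-s\lambda_n}+\ex^{-t\lambda_n}\ =\ \rho/F_n+O(\xi_n/\xi_{n+1})\ =\ \big(\rho+o(1)\big)/F_n. \qedhere \]
\end{proof}

\section{Solving Delay Equations in Hardy Fields}\label{solving}

\noindent
\emph{In this section the symbol $P$ of $L$ is sparse with zeros $(\lambda_n)$, $h$ is a moderate element of a Hardy field, and $F$ is the Laplace transform of a smoothing $\widetilde h$ of $h$.} We begin with a necessary condition for solving $Lz=h$.

\begin{lemma}\label{obstr}
Suppose $z$ is a moderate element of a Hardy field and $h-Lz$ is a tempered element of a Hardy field. Then $F(\lambda_n)\to0$.
\end{lemma}
\begin{proof}
Let $\widetilde z$ be a smoothing of $z$ and $f:=\widetilde h-L\widetilde z\in\cS$. Then $\widehat f(\lambda_n)=F(\lambda_n)$. Since $f$ is a smoothing of $h-Lz$, its derivative $f^{(k)}$ is integrable for some $k\ge1$. Now apply \eqref{lap}.
\end{proof}

\noindent
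In a maximal Hardy field a weaker condition is already sufficient.

\begin{prop}\label{solve}
Let $H$ be a maximal Hardy field closed under translations with $h\in H$, and suppose $\big(F(\lambda_n)\big)$ is bounded. Then $h-Lz$ is tempered for some moderate $z\in H$.
\end{prop}
\begin{proof}
Let $Z$ be the set of moderate elements of $H$. For $z\in Z$ put $\epsilon_z:=h-Lz\in Z$, and suppose towards a contradiction that no $\epsilon_z$ is tempered.

\medskip\noindent
{\bf Step 1: improving the error.} Let $z\in Z$ and $\epsilon=\epsilon_z\preceq\exp(x^\alpha)$, with $0<\alpha<1$. The error of $z-\epsilon/c$ is $c^{-1}\big(2\epsilon^{(4)}-\epsilon^{(4)}(x-a)-\epsilon^{(4)}(x-b)\big)$. By \eqref{mod} it is $\preceq x^{\alpha-1}\epsilon$. Iterating this gives:
\begin{equation}\label{improve}
\text{for all $z\in Z$ and all $m$ there is $y\in Z$ with }\epsilon_y\preceq x^{-m}\epsilon_z .
\end{equation}

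\medskip\noindent
{\bf Step 2: a germ $u$.} For $f\in\cS$ and $\delta\in(0,\delta_*]$ different from all $\delta_n$, set
\[ I_\delta f(x)\ :=\ \frac1{2\pi i}\int_{\Re\lambda=\delta}\frac{\widehat f(\lambda)}{P(\lambda)}\,\ex^{\lambda x}\,d\lambda . \]
By \eqref{lap} and (S3) this is a smooth real function, which may be differentiated under the integral sign. Laplace inversion gives $I_\delta(Lf)=f$.

For $\mu\in\Lambda$ put $r_\mu:=F(\mu)/P'(\mu)$; these numbers are bounded by (S2). Fix a smooth function $\chi\colon\R\to[0,1]$ that is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$, and define
\[ u(x)\ :=\ I_{\delta_*}\widetilde h(x)-\sum_{\mu\in\Lambda}r_\mu\ex^{\mu x}\chi(x\Re\mu). \]
The sum is locally finite, so $u$ is smooth and real. We claim that with $N$ as in (S3),
\begin{equation}\label{est}
(u-z)^{(j)}\ \preceq\ x^{N+j+1}\epsilon_z\qquad\text{for all $z\in Z$ and all $j$}.
\end{equation}

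\medskip\noindent
{\bf Step 3: proof of \eqref{est}.} Let $\widetilde z$ be a smoothing of $z$, and put $f:=\widetilde h-L\widetilde z$ and $\epsilon:=\epsilon_z$. Then $\widehat f=F$ on $\Lambda$. We move the line of integration in $I_{\delta_*}f=I_{\delta_*}\widetilde h-\widetilde z$ to the left, using horizontal segments far from $\Lambda$. For every $\delta$ as in Step 2 we obtain
\begin{equation}\label{shift}
u-\widetilde z\ =\ I_\delta f+\sum_{\Re\mu>\delta}r_\mu\ex^{\mu x}\big(1-\chi(x\Re\mu)\big)-\sum_{\Re\mu<\delta}r_\mu\ex^{\mu x}\chi(x\Re\mu).
\end{equation}
We differentiate this identity $j$ times, and only then choose $\delta$ in terms of $x$. Below, $x$ is a large real number and the constants $C$ do not depend on it.

Let $\psi:=\log|\epsilon|$, so $\psi'(x)\to0$ and $x\psi'(x)\to\infty$. Since $\delta_{n+1}\le\delta_n/4$, we can take $\tau\in\{1,2\}$ such that
\[ \delta\ :=\ \psi'(x)+\tau/x \]
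has distance at least $1/(2x)$ from every $\delta_n$. Then $|P|\ge\kappa x^{-N}/2$ on the line $\Re\lambda=\delta$.

We have $f^{(k)}\preceq\epsilon$ for all $k$. Also, $\psi$ is concave and increasing on some $[t_0,\infty)$, where $t_0>0$. Comparing $\psi(t_0)$ with the tangent at $x$ gives
\begin{equation}\label{tangent}
\ex^{\psi'(x)x}\ \le\ C|\epsilon(x)| .
\end{equation}
For each $k$, the tangent inequality for large $t$ and \eqref{tangent} for bounded $t$ yield
\[ |f^{(k)}(t)|\ \le\ C|\epsilon(x)|\,\ex^{\psi'(x)(t-x)}\qquad(t\ge0). \]
Therefore
\[ \ex^{\delta x}\int_0^\infty|f^{(k)}(t)|\ex^{-\delta t}\,dt\ \le\ C|\epsilon(x)|\int_0^\infty\ex^{-\tau(t-x)/x}\,dt\ \le\ Cx|\epsilon(x)| . \]
Using this with \eqref{lap} for $k=0$ and $k=j+2$, we get $|(I_\delta f)^{(j)}(x)|\le Cx^{N+1}|\epsilon(x)|$.

The first sum in \eqref{shift} vanishes near $x$, because $\delta x>2$. In the second sum only the $\mu$ with $x\Re\mu\ge1$ contribute. By (S1) these satisfy $|\Im\mu|\le x$, and there are at most $2x$ of them. The $j$th derivative of each term is at most $Cx^j\ex^{\delta x}$ in absolute value, and $\ex^{\delta x}\le C|\epsilon(x)|$ by \eqref{tangent}. This proves \eqref{est}.

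\medskip\noindent
{\bf Step 4: the contradiction.} For $\epsilon$ in $E:=\{\epsilon_z:z\in Z\}$ we have $\fn_\epsilon\asymp x$. So \eqref{improve} and \eqref{est} show that Lemma~\ref{gap} applies. It gives $z_*\in H$ with $u-z_*\preceq\epsilon_z$ for all $z\in Z$. By \eqref{est}, $u$ is moderate, so $z_*\in Z$.

Put $\epsilon:=\epsilon_{z_*}$ and take $z\in Z$ with $\epsilon_z\preceq x^{-N-2}\epsilon$. Then
\[ z_*-z\ =\ (u-z)-(u-z_*)\ \preceq\ \epsilon/x . \]
As $\epsilon/x$ is moderate and not tempered, \eqref{mod} gives $L(z_*-z)\preceq\epsilon/x$. Hence $\epsilon=\epsilon_z-L(z_*-z)\preceq\epsilon/x$, which is absurd.
\end{proof}

\section{Approximation by Holomorphic Functions}\label{approx}

\subsection*{Entire approximations}
We first show that a failure of the conclusion of Theorem~\ref{main} is detected by a sparse symbol.

\begin{prop}\label{detect}
Let $0<\beta<1$, and let $K$ be a Hardy field containing $\exp(x^\beta)$ and a moderate germ $h$. Suppose no entire function $G$ of exponential type satisfies $h-G\preceq\exp(-x^\beta)$. Then there are a moderate $f\in K$, a smoothing of $f$ with Laplace transform $F$, and a sparse symbol with zeros $(\lambda_n)$ such that
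\[ |F(\lambda_n)|\ge1\ \text{ for all }n,\qquad \xi_nF(\lambda_n)/\xi_{n+1}\to0 . \]
\end{prop}
\begin{proof}
Put $g:=h\exp(x^\beta)$, let $\widetilde g$ be a smoothing of $g$, and let $F_0$ be its transform. Then $f:=g''$ has the smoothing $\widetilde g''$, with transform $F=\lambda^2F_0$. If the open set
\[ S\ :=\ \{\lambda:\ \xi>1,\ 0<\delta<\xi^{-5},\ |F(\lambda)|>1\} \]
is unbounded, then Proposition~\ref{existsP} with $M(\lambda):=\xi|F(\lambda)|$ gives what we want. So assume $S$ is bounded; we derive a contradiction.

Take $R>1$ such that $|F(\lambda)|\le1$ for $\xi\ge R$ and $0<\delta\le\xi^{-5}$. Since $\widetilde g''\in\cS$, there is $C$ with $|F(\lambda)|\le\exp(C\delta^{-C})$ for $0<\delta\le1$. So on the region
\[ \Omega\ :=\ \{\lambda:\ \xi\ge R,\ \xi^{-5}\le\delta\le1\} \]
we have $|F(\lambda)|\le\exp(C\xi^{5C})$, and $F$ is bounded on the boundary of $\Omega$. On $\Omega$ we also have $\Re\cos\lambda\ge\frac12\cosh\xi$. Apply the maximum principle to $F(\lambda)\exp(-s\cos\lambda)$ and let $s\downarrow0$. This shows that $F$ is bounded on $\Omega$. Thus
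\[ |F_0(\lambda)|\ \le\ C'\xi^{-2}\qquad(0<\delta\le1,\ |\xi|\ge R). \]

Let $\Gamma$ be the polygonal path through $-iR$, $1-iR$, $1+iR$, $iR$. The function $F_0$ is bounded on $\Gamma$, so
\[ G_0(z)\ :=\ \frac1{2\pi i}\int_\Gamma F_0(\lambda)\ex^{\lambda z}\,d\lambda \]
is entire of exponential type. In the inversion integral for $\widetilde g(x)$ along $\Re\lambda=1$, move the two half-lines $|\xi|\ge R$ to $\Re\lambda=1/x$. There they contribute $O(1)$, and the rest of the contour contributes $G_0(x)+O(1/x)$. Hence $g-G_0\preceq1$. In particular, $G_0$ is moderate on the real axis.

The function $\exp(-x^\beta)$ is completely monotone. By Bernstein's theorem it equals $\int_{[0,\infty)}\ex^{-sx}\,d\mu(s)$ for a probability measure $\mu$. So $G_1(z):=\int_{[0,1]}\ex^{-sz}\,d\mu(s)$ is entire of exponential type with $\exp(-x^\beta)-G_1\preceq\ex^{-x}$. Then
\[ h-G_0G_1\ =\ (g-G_0)\exp(-x^\beta)+G_0\cdot\big(\exp(-x^\beta)-G_1\big)\ \preceq\ \exp(-x^\beta), \]
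contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose there is no such $G$. Take $f$, $F$ and $(\lambda_n)$ as in Proposition~\ref{detect} with $K=H$, and take $s,t$ as in Lemma~\ref{filter} for $F_n:=F(\lambda_n)$. The moderate germ
\[ f_1\ :=\ f+f(x-s)+f(x-t)\ \in\ H \]
has a smoothing with transform $F_1=(1+\ex^{-s\lambda}+\ex^{-t\lambda})F$, and $F_1(\lambda_n)$ tends to a nonzero limit. By Proposition~\ref{solve}, $f_1-Lz$ is tempered for some moderate $z\in H$. But then $F_1(\lambda_n)\to0$ by Lemma~\ref{obstr}, a contradiction.
\end{proof}

\subsection*{Changing the coordinate}
We now combine the approximations obtained in finitely many coordinates $x^\gamma$.

\begin{proof}[Proof of Theorem~\ref{wide}]
Put $\gamma_j:=j\eta/2$ and take $J$ with $\gamma_J>N$. Take $\beta<1$ so close to $1$ that $\beta\gamma_J>N$ and $\beta\gamma_j>\gamma_j-\eta/2$ for $1\le j\le J$. Theorem~\ref{main} applied to $h\circ x^{1/\gamma_j}$ gives an entire $G_j$ of exponential type such that
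\[ h-f_j\ \preceq\ \exp(-x^{\beta\gamma_j}),\qquad f_j(z):=G_j(z^{\gamma_j})\quad(\Re z>0). \]
Each $G_j$ is bounded on $[0,\infty)$.

For large real $x$ let $D_x$ be the disc $|z-x|\le2x^{1-\eta}$. On $D_x$ we have $\Re z^{\gamma_j}\ge0$ and $\Im z^{\gamma_j}=O(x^{\gamma_j-\eta})$. So by (PL), $\log|f_j|\le C(1+x^{\gamma_j-\eta})$ on $D_x$. In particular, $f_1$ is bounded on these discs.

For $1\le j<J$ we get $\log|f_{j+1}-f_j|\le C(1+x^{\gamma_j-\eta/2})$ on $D_x$, whereas $\log|f_{j+1}-f_j|\le-\frac12x^{\beta\gamma_j}$ on the real diameter of $D_x$. By (TC) and the choice of $\beta$, the function $f_{j+1}-f_j$ is bounded on the discs $|z-x|\le x^{1-\eta}$, uniformly for large~$x$. Hence $f:=f_J$ has the required properties.
\end{proof}

\section{Abel's Equation}\label{secabel}

\noindent
In this section $H$ is a maximal Hardy field, and $g^n$ denotes the $n$th iterate of $g$.

\subsection*{Sums along orbits}
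Here is a second application of Lemma~\ref{gap}.

\begin{prop}\label{orbit}
Let $f,g\in H$ be such that $f\preceq x^{-2}$, $g-x-1\preceq x^{-2}$, and $H\circ g\subseteq H$. Then $u:=\sum_nf\circ g^n$ belongs to $H$.
\end{prop}
\begin{proof}
If $e\in H$ and $e\preceq x^{-2}$, then $x^2e$ is eventually monotone and bounded, so comparison with an integral gives
\begin{equation}\label{sum}
\sum_n|e|\circ g^n\ \preceq\ xe .
\end{equation}
We have $\log(g^n)'=\sum_{m<n}(\log g')\circ g^m$, and $\log g'$ and all its derivatives are $\preceq x^{-2}$. By induction on $j\ge1$ it follows that $(g^n)^{(j)}$ is bounded, uniformly in $n$, on a half-line depending on $j$. Thus sums along orbits can be differentiated termwise, and $u\in\Gi$.

For $z\in H$ put $\epsilon_z:=f-z+z\circ g$, and let $Z$ be the set of $z\prec1$ in $H$ with $\epsilon_z\preceq x^{-2}$. Then $0\in Z$, and for $z\in Z$ we have
\[ u-z\ =\ \sum_n\epsilon_z\circ g^n . \]
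So it suffices to show that $\epsilon_z=0$ for some $z\in Z$. Suppose not.

Let $z\in Z$, $\epsilon:=\epsilon_z$ and $\fn:=\fn_\epsilon$. We claim that $\epsilon_{z+w}\preceq\epsilon\fn^{-1/2}$ for some $w\prec1$ in $H$. If $\epsilon^\dagger\preceq x^{-1/2}$, take $w:=\int_x^\infty\epsilon$; then $w-w\circ g=\epsilon\cdot\big(1+O(x^{-1/2})\big)$ and $\fn\asymp x$. If $\epsilon^\dagger\succ x^{-1/2}$, put $v:=\epsilon/(\epsilon-\epsilon\circ g)$ and $w:=v\epsilon$. Since $(\epsilon\circ g)/\epsilon=\exp\int_x^g\epsilon^\dagger$ and $\epsilon^\dagger<0$, we have $v\preceq x^{1/2}$ and $\epsilon\circ g\preceq\epsilon/(1+|\epsilon^\dagger|)$. So $v'\preceq x^{-1/2}$, and
\[ \epsilon_{z+w}\ =\ (v\circ g-v)\cdot(\epsilon\circ g)\ \preceq\ \frac{x^{-1/2}\epsilon}{1+|\epsilon^\dagger|}\ \preceq\ \epsilon\fn^{-1/2}. \]
This proves the claim.

If $0\ne e\preceq\epsilon$ in $H$, then $\fn_e\succeq\fn$. So by iterating the claim we get for each $k$ a $y\in Z$ with $\epsilon_y\preceq\epsilon\fn^{-2k-1}$. Differentiating this relation gives $\epsilon_y^{(j)}\preceq\epsilon\fn^{-k-1}$ for $j\le k$. By the chain rule and \eqref{sum}, $(u-y)^{(j)}\preceq\epsilon\fn^{-k}$ for $j\le k$.

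Now Lemma~\ref{gap} gives $z_*\in H$ with $u-z_*\preceq\epsilon_z$ for all $z\in Z$. Then $z_*\prec1$, and
\[ \epsilon_{z_*}\ =\ (u-z_*)-(u-z_*)\circ g\ \preceq\ \epsilon_z\qquad\text{for all }z\in Z . \]
So $z_*\in Z$ and its error cannot be improved, contradicting the claim.
\end{proof}

\subsection*{Abel functions}
We use that $H$ is unbounded: no continuous germ eventually dominates every element of $H$. See \cite{S,B86} and \cite[Section~5.4]{Max}. The function constructed below is in essence the principal Abel function of Szekeres~\cite{Sz}; what is new is that it lies in $H$.

\begin{proof}[Proof of Theorem~\ref{abel}\textup{(i)}]
Let $g\in H^{>\R}$. Since $(f\circ g^{\inv})'=(f'/g')\circ g^{\inv}$, the field $H\circ g^{\inv}$ is a Hardy field. It contains $H$, because $H\circ g\subseteq H$. By maximality it equals $H$, so $g^{\inv}\in H$. Thus $H^{>\R}$ is a group.

Let $g>x$. We must show that $g$ is conjugate to $x+1$. Put $x_n:=g^n(x_0)$ for a large real $x_0$. By unboundedness there is $\psi\in H^{>\R}$ with $\psi(t)>x_{\lfloor t\rfloor+2}$ for arbitrarily large $t$. Then $\phi:=\psi^{\inv}$ satisfies $\phi(x_n)\le n$ for infinitely many $n$.

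Let $d:=\phi\circ g-\phi\in H^{>}$. The series $\sum d(x_n)$, taken over all large $n$, diverges, and its partial sums do not grow exponentially. So the limit of $(d\circ g)/d$ at $+\infty$ is $1$. Since $d$ is eventually monotone, an antiderivative $\phi_1\in H^{>\R}$ of $\phi'/d$ satisfies $\phi_1\circ g-\phi_1\to1$. Conjugating by $\phi_1$ we arrange $g=x+1+o(1)$.

Suppose $g=x+v$ with $v-1\prec x^{-k}$, where $k\in\{0,1\}$. Then $v'\prec x^{-k-1}$, and an antiderivative $\phi_2\sim x$ of $1/v$ satisfies $\phi_2\circ g-\phi_2=1+O(v')$. Conjugating by $\phi_2$ thus increases $k$ by $1$. After two such steps, $f:=g-x-1\prec x^{-2}$. With $u\in H$ as in Proposition~\ref{orbit}, the germ $A:=x+u$ satisfies $A\circ g=A+1$.
\end{proof}

\noindent
That sums like the next one need not be analytic was observed by \'Ecalle~\cite{E}.

\begin{proof}[Proof of Theorem~\ref{abel}\textup{(ii)}]
Let $f:=\exp(-\exp\ex^x)$. By Proposition~\ref{orbit} the germ $u:=\sum_nf(x+n)$ lies in $H$. Suppose it is real analytic. The equation $u(z+1)=u(z)-f(z)$ then extends $u$ holomorphically to a half-strip $\Re z\ge x_0$, $|\Im z|\le r$, where $0<r\le1/4$.

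For large real $x$, this equation and $|f(z)|\le\exp\exp\ex^{\Re z}$ give $\log|u|\le2\exp\ex^{x-3/4}$ on the disc $|z-x|\le r$. On its real diameter, $\log|u|\le1-\exp\ex^{x-1/4}$. By (TC), $u$ is bounded on the half-strip $|\Im z|\le r/2$, and hence so is $f$. But this half-strip contains points with $\Im\ex^z=\pi$ and arbitrarily large real part, and along these $f$ is unbounded.
\end{proof}

\section{Applications and Final Remarks}\label{final}

\subsection*{An o-minimal counterexample}
We use two known results. By Rolin, Speissegger and Wilkie~\cite[Theorems 1 and 2]{RSW}, each $C^\infty$-function on $\R$ is, on $[-1,1]$, a sum of two smooth functions, each definable in some o-minimal expansion of the real field. By Speissegger~\cite{Sp}, an o-minimal expansion of the real field remains o-minimal when $\exp$ is added.

\begin{proof}[Proof of Corollary~\ref{omin}]
The function $w(t):=\exp(-|t|^{-1/2})\sin(t^{-2})$, with $w(0):=0$, is smooth. Write $w=w_1+w_2$ on $[-1,1]$ as above. Suppose that
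\[ w(1/x)-G\ \preceq\ \exp(-x^{2/3}) \]
for some entire $G$ of exponential type. Then $G(x)\exp\sqrt x=\sin(x^2)+o(1)$, whereas the left side has a bounded derivative on $[1,\infty)$ by (PL). This is impossible.

Hence one of the bounded germs $w_1(1/x)$, $w_2(1/x)$, call it $h$, has no such approximation either. Let $K$ be the Hardy field of an o-minimal structure that defines $h$ and $\exp$. Then (i) follows from Theorem~\ref{main}.

For (ii), take $f\in K$ and $L$ from Proposition~\ref{detect} with $\beta=2/3$. By Lemma~\ref{obstr} with $z=0$, the germ $f$ is not tempered, so $Lf\sim-cf$ by \eqref{mod}. Thus $Ly-f$ has opposite signs at $y=2f/c$ and $y=-2f/c$. A solution of $Ly=f$ between these germs in a Hardy field would be moderate, contradicting Lemma~\ref{obstr}.
\end{proof}

\subsection*{Summation of transseries}
For the basic properties of $\T$ and its composition, see \cite{DMM} and \cite[Appendix~A]{ADH}.

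\begin{proof}[Proof of Corollary~\ref{summ}]
As $\T$ is real closed, $\iota$ preserves the ordering. It sends $\exp(x^\beta)$ to a constant multiple of the germ $\exp(x^\beta)$, since both satisfy the same first-order equation. So by Proposition~\ref{detect} and Lemma~\ref{obstr} it suffices to show: for each $L$ and each $f\in\T$ with $f\preceq\exp(x^\alpha)$, $0<\alpha<1$, there is $z\preceq\exp(x^\alpha)$ in $\T$ with $f-Lz\preceq1$.

Take a Hahn subfield $\R[[\mathfrak G]]$ of $\T$ that contains $f$ and is closed under the derivation. Let $\mathfrak M$ be the set of $\fm\in\mathfrak G$ with $1\prec\fm\preceq\exp(x^\alpha)$. For $\fm\in\mathfrak M$ we have $\fm^\dagger\prec1$, so the translates of $\fm$ and its derivatives are given by their Taylor series. Hence $L\fm\in\R[[\mathfrak G]]$ and $L\fm\sim-c\fm$.

The map on $\R[[\mathfrak M]]$ that sends $z$ to the purely infinite part of $-Lz/c$ therefore has the form $I+\Phi$, with $\Phi$ strongly linear and $\Phi(\fm)\prec\fm$ for all $\fm\in\mathfrak M$. Such a map is bijective by \cite[Lemma~2.2]{DHK}. Take for $z$ the preimage of the purely infinite part of $-f/c$.
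\end{proof}

\subsection*{A forced solution}
Every maximal Hardy field contains a solution of $y''+y=\exp\sqrt x$, by \cite[Theorem~A]{Th}.

\begin{proof}[Proof of Corollary~\ref{unique}]
Let $y_1,y_2$ be solutions, each lying in some maximal Hardy field closed under composition. Variation of constants gives $y_1,y_2\preceq x\exp\sqrt x$, so $y_1\circ x^{4/3}$ and $y_2\circ x^{4/3}$ are moderate. By Theorem~\ref{main}, there is an entire $G$ of exponential type with
\[ y_1-y_2\ =\ G(x^{3/4})+o(1). \]
The left side equals $s\sin(x+t)$ with $s,t\in\R$. So $G$ is bounded on $[0,\infty)$, and $G'$ is bounded on $[1,\infty)$ by (PL). Then $G\big((x+\pi)^{3/4}\big)-G(x^{3/4})\to0$, which forces $s=0$.
\end{proof}

\subsection*{Final Remarks}
Whether there is a maximal Hardy field closed under composition, or even under translations, remains open. So does the existence of an embedding as in Corollary~\ref{summ}. We have found no contradiction between the conditions obtained here. They show that a construction would have to control complex-analytic continuation at every stage, and still admit germs that are not analytic.

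\medskip\noindent
We do not know whether the error in Theorem~\ref{main} can be improved to $\ex^{-sx}$ for some $s>0$, nor whether Theorem~\ref{wide} holds on a true sector. The restriction to moderate germs is essential in our use of the maximum principle in Proposition~\ref{detect}.

\end{document}
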